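# The Navier–Stokes/Mullins–Sekerka system with an arbitrary contact angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence and uniqueness for the two-phase Navier–Stokes/Mullins–Sekerka system in two and three dimensions. The result holds for every contact angle in $(0,\pi)$, for data of any size, for arbitrary densities and viscosities, and for no-slip as well as slip walls. Strictly stable capillary surfaces are exponentially stable, and those with a negative volume-preserving second variation are unstable. The same results hold for the pure Mullins–Sekerka flow. Earlier well-posedness and stability theorems with boundary contact required a right angle.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain with outer normal $\mathbf n$. An interface $\Gamma(t)$ separates two phases $\Omega^\pm(t)$ with constant densities $\rho^\pm>0$ and viscosities $\mu^\pm>0$. Its unit normal $\nu$ points into $\Omega^+$, its normal velocity is $V_\Gamma$, and $H_\Gamma=-\operatorname{div}_\Gamma\nu$. We write $[\![f]\!]=f^+-f^-$, and $\mathbb Du$ for the symmetric gradient. We study

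$$
\begin{aligned}
\rho\partial_tu+((\rho u+\beta\nabla\eta)\cdot\nabla)u-\operatorname{div}(2\mu\mathbb Du)+\nabla p&=-\rho\nabla\Psi&&\text{in }\Omega\setminus\Gamma,\\
\operatorname{div}u=0,\qquad \Delta\eta&=0&&\text{in }\Omega\setminus\Gamma,\\
[\![u]\!]=0,\qquad -[\![2\mu\mathbb Du-pI]\!]\nu&=\sigma H_\Gamma\nu&&\text{on }\Gamma,\\
V_\Gamma-u\cdot\nu=-[\![\partial_\nu\eta]\!],\qquad\eta&=\sigma H_\Gamma+[\![\rho]\!]\Psi&&\text{on }\Gamma,\\
\nu\cdot\mathbf n&=-\cos\theta&&\text{on }\partial\Gamma,\\
\partial_{\mathbf n}\eta=0,\qquad u\cdot\mathbf n&=0&&\text{on }\partial\Omega,\\
u=0\text{ on }S_0,\qquad(2\mu\mathbb Du\,\mathbf n)_{\rm tan}+\gamma u&=0&&\text{on }\partial\Omega\setminus S_0 .
\end{aligned}\tag{1.1}
$$

Here $\sigma>0$, $\theta\in(0,\pi)$, $\gamma\ge0$, $\beta\in\mathbb R$, and $\Psi\in C^\infty(\mathbb R^n)$ is a potential such as gravity. We assume that $\gamma>0$ or that $S_0\subset\partial\Omega$ has positive surface measure.

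The model is due to Abels, Garcke and Grün [AGG]. It is written with $\beta=[\![\rho]\!]$ in [RW] and with $\beta=-[\![\rho]\!]$ in [AP]. The second sign gives the energy identity. We cover both.

### Previous results

* Abels and Wilke [AW] proved local well-posedness and stability of spheres, for equal densities and without boundary contact.
* Rauchecker and Wilke [RW] (see also [Ra]) treated $\theta=\pi/2$ in a cylinder with free slip on the lateral wall. They proved local well-posedness for small data and exponential stability of the flat interface, and remarked that well-posedness extends to smooth containers.
* For the pure Mullins–Sekerka flow with $\theta=\pi/2$, Abels, Rauchecker and Wilke [ARW] proved well-posedness and stability. Garcke and Rauchecker [GR] analysed stability with curved walls in the plane.
* For $\theta\ne\pi/2$, global weak (varifold) solutions were constructed by Hensel and Stinson [HS] for the Mullins–Sekerka flow and by Abels and Poiatti [AP] for the coupled system. These results do not give uniqueness, propagation of regularity, or stability.

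Other angles have been treated for different, one-phase models in two dimensions; see [KM], [GT] and [GKLMS].

### What is new

To my knowledge, Theorems A and B below are the first well-posedness and nonlinear stability theorems for (1.1) with $\theta\neq\pi/2$, and likewise for the pure Mullins–Sekerka flow. Compared with [RW], they also remove four restrictions:

* smallness of the data in the local theory;
* free slip at the contact line;
* the cylindrical shape of the container;
* flatness of the equilibrium.

The right-angle theory uses reflection across the wall and $W^{2,q}$ regularity of $\eta$. If $\theta\ne\pi/2$, one phase has a wedge of opening $\alpha>\pi/2$. There $\eta$ can behave like $\operatorname{dist}^{\pi/2\alpha}$, which is not in $W^{2,q}$ for $q$ near $2$.

We therefore work with $H^3$ interfaces and $H^1$ velocities, and impose the momentum balance in variational form. For $n=3$, our data class contains that of [RW] whenever their exponent $p$ is at least $8$. We do not claim convergence in their stronger norms.

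The main analytic fact is that the Dirichlet-to-Neumann operator has domain exactly $H^1$ in $L^2$, for every angle. Using a Rellich identity for such mixed problems is an idea of Brown [Br]. We also adapt weighted Hölder estimates as in Lunardi [Lu], Angenent's time scaling [An], and stability arguments from [PSZ] and [PS].

## 2. Setting and results

### Interfaces

Fix a smooth compact hypersurface $\Sigma\subset\overline\Omega$ with $\partial\Sigma=\Sigma\cap\partial\Omega$, possibly empty. Fix also a *collar*: a smooth embedding $X:\Sigma\times[-1,1]\to\overline\Omega$ such that

$$X(y,0)=y,\qquad X^{-1}(\partial\Omega)=\partial\Sigma\times[-1,1],$$

and $X(\Sigma\times(-1,1))$ is open in $\overline\Omega$. We assume that $\Omega\setminus\Sigma$ is the disjoint union of open sets $\Omega_\Sigma^\pm$ that meet the collar in $\{\pm r>0\}$. We also assume that each component of $X(\partial\Sigma\times[-1,1])$ lies in $S_0$ or is disjoint from it.

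Let $\xi=\partial_rX$, regarded as a vector field on the collar, and let $j>0$ be the Jacobian of $X$. For $h\in H^3(\Sigma)$ with $\|h\|_\infty<1$, put

$$\Gamma_h=\{X(y,h(y)):y\in\Sigma\},\qquad j_h=j(\cdot,h).$$

The corresponding phases, density and viscosity are $\Omega_h^\pm,\rho_h,\mu_h$. We call $h$ *admissible* if $\nu\cdot\mathbf n=-\cos\theta$ on $\partial\Gamma_h$.

The graph representation is not a smallness condition. Take any embedded separating $H^3$ interface that meets smooth parts of the wall transversally, away from the edge of $S_0$. Choose a smooth vector field transversal to the interface and tangent to the wall. Its flow, started from a smooth $C^1$-close approximation $\Sigma$, gives a collar in which the interface is an $H^3$ graph.

The capillary energy is

$$\mathcal F(h)=\sigma|\Gamma_h|-\sigma\cos\theta\,|\partial\Omega_h^-\cap\partial\Omega|+\int_\Omega\rho_h\Psi=\int_\Sigma\mathsf f(y,h,\nabla h)+\int_{\partial\Sigma}\mathsf f_0(y,h),$$

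with smooth integrands $\mathsf f(y,r,p)$ and $\mathsf f_0(y,r)$. The area integrand is a Euclidean norm of $(-p,1)$, so $\mathsf f_{pp}$ is positive definite. With $\mathbf n_\partial$ the outer conormal,

$$\mathcal F'(h)\kappa=\int_\Sigma\mathcal E(h)\kappa+\int_{\partial\Sigma}B(h)\kappa,\qquad\mathcal E=\mathsf f_r-\operatorname{div}\mathsf f_p,\quad B=\mathsf f_p\cdot\mathbf n_\partial+\partial_r\mathsf f_0 .$$

On $\Gamma_h$ we have $\xi\cdot\nu\,dS=j_h\,dy$. The first variation formula therefore shows that $h$ is admissible exactly when $B(h)=0$, and that

$$g(h):=-\mathcal E(h)/j_h$$

is the pull-back of $\sigma H_\Gamma+[\![\rho]\!]\Psi$. Since $H^2(\Sigma)$ is an algebra, $g$ is smooth from $H^3$ to $H^1$. The volume $\operatorname{Vol}(h)=|\Omega_h^-|$ has derivative $\kappa\mapsto\int j_h\kappa$.

### Solutions

Let
$$V=\{v\in H^1(\Omega)^n:\operatorname{div}v=0,\ v\cdot\mathbf n=0\text{ on }\partial\Omega,\ v=0\text{ on }S_0\},$$
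$$\mathfrak a_h(u,\phi)=\int_\Omega2\mu_h\mathbb Du:\mathbb D\phi+\gamma\int_{\partial\Omega}u\cdot\phi .$$
By Korn's inequality, $\mathfrak a_h$ is coercive on $V$.

A *solution* on an interval $I$ is a triple

$$h\in C(I;H^3(\Sigma))\cap C^1(I;L^2(\Sigma)),\qquad u\in C(I;V),\qquad\eta\in C(I;W^{1,3}(\Omega))$$

with the following properties at every time. The function $h$ is admissible, $\eta=\sigma H_\Gamma+[\![\rho]\!]\Psi$ on $\Gamma=\Gamma_h$, and for all $\zeta\in H^1(\Omega)$ and $\phi\in V$,

$$\int_\Omega\nabla\eta\cdot\nabla\zeta=\int_\Gamma(V_\Gamma-u\cdot\nu)\zeta,\tag{2.1}$$

$$\frac d{dt}\int_\Omega\rho u\cdot\phi+[\![\rho]\!]\int_\Gamma V_\Gamma\,u\cdot\phi+\int_\Omega((\rho u+\beta\nabla\eta)\cdot\nabla)u\cdot\phi+\mathfrak a_h(u,\phi)=\int_\Gamma\eta\,\phi\cdot\nu.\tag{2.2}$$

Here $V_\Gamma=\dot h\,\xi\cdot\nu$. The first two terms of (2.2) express $\int\rho\,\partial_tu\cdot\phi$. For regular solutions this formulation is equivalent to (1.1), by integration by parts and de Rham's theorem.

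**Theorem A.** *Let $\theta\in(0,\pi)$. For every admissible $h_0\in H^3(\Sigma)$ and every $u_0\in V$ there is a unique maximal solution with these initial values, defined on $[0,T_+)$ with $T_+>0$. Moreover:*

1. *Solutions with nearby admissible data exist on a common interval $[0,T]$ and depend continuously on the data in $C([0,T];H^3\times V)$.*
2. *On $(0,T_+)$, $h$ is locally Lipschitz with values in $H^3(\Sigma)$, and $u$ is locally Lipschitz with values in $L^2(\Omega)$.*
3. *The volume is conserved. If $\beta=-[\![\rho]\!]$, then*
$$\frac d{dt}\Big(\mathcal F(h)+\frac12\int_\Omega\rho|u|^2\Big)=-\mathfrak a_h(u,u)-\int_\Omega|\nabla\eta|^2 .$$

An *equilibrium* is an admissible $h_*$ for which $g(h_*)$ is a constant $\eta_*$. Its second variation $q=(\mathcal F+\eta_*\operatorname{Vol})''(h_*)$ is a bounded symmetric form on $H^1(\Sigma)$. Put

$$\mathcal T=\Big\{\kappa\in H^1(\Sigma):\int_\Sigma j_{h_*}\kappa=0\Big\},\qquad\mathcal N=\{\kappa\in H^1(\Sigma):q(\kappa,\cdot)=0\text{ on }\mathcal T\}.$$

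**Theorem B.** *Let $\theta\in(0,\pi)$ and let $h_*$ be an equilibrium. Assume one of the following:*

* *(a) $q(\kappa,\kappa)>0$ for all $\kappa\in\mathcal T\setminus\{0\}$.*
* *(b) $q\ge0$ on $\mathcal T$, $\mathcal N\not\subset\mathcal T$, and $h_*$ lies on a $C^1$ submanifold of $H^3$ that consists of equilibria and has dimension $\dim\mathcal N$.*

*Then there are $\delta,c,C>0$ with the following property. Every solution with $d_0:=\|h_0-h_*\|_{H^3}+\|u_0\|_{H^1}<\delta$ is global, and there is an equilibrium $h_\infty$ such that*

$$\|h_\infty-h_*\|_{H^3}\le Cd_0,\qquad\|h(t)-h_\infty\|_{H^3}+\|u(t)\|_{H^1}\le Ce^{-ct}d_0 .$$

*In case (a), $h_\infty$ is the unique equilibrium near $h_*$ with volume $\operatorname{Vol}(h_0)$.*

*If instead $q(\kappa,\kappa)<0$ for some $\kappa\in\mathcal T$, then $(h_*,0)$ is Lyapunov unstable in $H^3\times V$.*

Replacing $V$ by $\{0\}$ in the statements and proofs gives both theorems for the pure Mullins–Sekerka flow.

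**Corollary C.** *Let $\Omega=\Sigma\times(L_1,L_2)$, where $\Sigma\subset\mathbb R^{n-1}$ is a smooth bounded domain, and let $\Psi=\mathsf gx_n$. Let $S_0$ be either $\partial\Omega$ or the union of the top and bottom.*

1. *If $[\![\rho]\!]\mathsf g\le0$, then for every $\theta\in(0,\pi)$, every $H^3$ equilibrium graph $x_n=h_*(y)$ is exponentially stable in the sense of Theorem B. If $\mathsf g=0$, the limit is $h_*+|\Sigma|^{-1}\int_\Sigma(h_0-h_*)$.*
2. *If $\theta=\pi/2$, flat horizontal interfaces are exponentially stable for $[\![\rho]\!]\mathsf g<\sigma\lambda_1$ and unstable for $[\![\rho]\!]\mathsf g>\sigma\lambda_1$. Here $\lambda_1$ is the first positive Neumann eigenvalue of $\Sigma$.*

The setting of [RW] is $\theta=\pi/2$, $\mathsf g=0$, $h_*=0$, with free slip on the lateral wall.

### Results used

Besides standard Sobolev, interpolation, elliptic and semigroup theory, we use three published results.

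**(F1)** On a bounded Lipschitz domain in $\mathbb R^2$ or $\mathbb R^3$, the weak Neumann Laplacian is an isomorphism $W^{1,3}/\mathbb R\to(W^{1,3/2}/\mathbb R)'$ ([FMM], [Ge]).

**(F2)** Let $A$ generate an analytic semigroup on a Hilbert space $Z$. Then $\|v\|_{H^1(0,T;Z)\cap L^2(0,T;D(A))}\le C\|\dot v-Av\|_{L^2(0,T;Z)}$ whenever $v(0)=0$, uniformly for $T\le1$ ([dS]).

**(F3)** Let $\Phi$ be continuous near $0$ in a Banach space, with $\Phi(x)=Lx+O(\|x\|^2)$, where $L$ is bounded and has spectral radius greater than $1$. Then $0$ is an unstable fixed point of $\Phi$ ([He, Theorem 5.1.5]).

We also use Ehrling's lemma. If $Z_1\hookrightarrow Z_0$ are Hilbert spaces and $K$ is a compact operator defined on $Z_1$, then $\|Kz\|\le\varepsilon\|z\|_{Z_1}+C_\varepsilon\|z\|_{Z_0}$. In particular, generation of analytic semigroups is preserved under relatively compact perturbations. We write $\mathcal B$ for spaces of bounded operators.

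## 3. Elliptic theory

**Lemma 3.1.** *Let $M$ be a smooth compact Riemannian manifold with boundary, and let $a$ be a symmetric positive definite coefficient field. Assume either $\dim M\le3$, $k=1$, $a\in W^{1,6}$, or $\dim M\le2$, $k=2$, $a\in H^2$. Then*
$$\mathcal L_av=(v-\operatorname{div}(a\nabla v),\ a\nabla v\cdot\mathbf n_\partial)$$
*is an isomorphism $H^{k+1}(M)\to H^{k-1}(M)\times H^{k-1/2}(\partial M)$.*

*Proof.* Let $\|\cdot\|_*$ be the norm of the coefficient space. In both cases, Leibniz' rule and Sobolev embedding give
$$\|c\nabla v\|_{H^k}\le C\|c\|_\infty\|v\|_{H^{k+1}}+C\|c\|_*\|v\|_{H^{k+1/2}}.$$
Since $a$ is continuous, freezing coefficients and interpolating give $\|v\|_{H^{k+1}}\le C\|\mathcal L_av\|+C\|v\|_{H^1}$. Testing with $v$ bounds the last term by $C\|\mathcal L_av\|$. The estimate is uniform on the segment from $I$ to $a$, and $\mathcal L_I$ is an isomorphism. The method of continuity finishes the proof. ∎

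Let $\mathsf A\in W^{1,6}(\Omega)$ be symmetric and uniformly positive definite. For $g\in H^{1/2}(\Sigma)$, let $\eta$ minimise $\int_\Omega\mathsf A\nabla\eta\cdot\nabla\eta$ subject to $\eta|_\Sigma=g$. Define $N(\mathsf A)g\in H^{1/2}(\Sigma)'$ by

$$\langle N(\mathsf A)g,\zeta|_\Sigma\rangle=\int_\Omega\mathsf A\nabla\eta\cdot\nabla\zeta,\qquad\zeta\in H^1(\Omega).\tag{3.1}$$

The operator $N(\mathsf A)$ is symmetric, annihilates constants, and is coercive on $H^{1/2}/\mathbb R$. The operator $g\mapsto\eta\in H^1(\Omega)$ depends smoothly on $\mathsf A$.

**Proposition 3.2.** *The map $\mathsf A\mapsto N(\mathsf A)$ is smooth with values in $\mathcal B(H^1(\Sigma),L^2(\Sigma))$, and $N(\mathsf A)+1:H^1\to L^2$ is an isomorphism.*

*Proof.* Embed $\Sigma$ in a closed manifold $\hat\Sigma$ of the same dimension $d=n-1$. Let $\tilde H^s$ consist of the elements of $H^s(\hat\Sigma)$ supported in $\Sigma$. Then $\tilde H^{-1/2}=H^{1/2}(\Sigma)'$ and $[\tilde H^{-1/2},\tilde H^{1/2}]_{1/2}=L^2(\Sigma)$; see [Mc, Chapter 3 and Appendix B].

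*Step 1: a model problem.* Let $Q=\Sigma\times(\mathbb R/4\mathbb Z)$, $Q^+=\Sigma\times(0,1)$ and $Q^-=\Sigma\times(-1,0)$. Let $a\in W^{1,6}(Q)$ be symmetric and positive definite. For $f\in\tilde H^{-1/2}$, solve

$$\int_Q(a\nabla v\cdot\nabla\zeta+v\zeta)=\langle f,\zeta|_{r=0}\rangle\quad\text{for all }\zeta\in H^1(Q),$$

and put $S(a)f=v|_{r=0}$. The operator $S(a):\tilde H^{-1/2}\to H^{1/2}$ is injective and smooth in $a$.

There is a bounded lifting $\Lambda:\tilde H^{1/2}\to H^2(Q^+)$ with these properties: $\Lambda f=0$ and $\partial_r\Lambda f=f$ at $r=0$; $\Lambda f=0$ near $r=1$; and $\nabla\Lambda f=0$ on $\partial\Sigma\times(0,1)$. To construct it, work in a chart where $\Sigma=\{y_d\ge0\}$ and take
$$r\int\varphi(z)f(y-rz)\,dz,\qquad\varphi\in C_c^\infty(\{z_d>0\}),\quad\int\varphi=1 .$$
This function is in $H^2(\mathbb R^d\times(0,1))$ by Plancherel's theorem, and it vanishes for $y_d<0$. Cut off and use a partition of unity.

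Functions in $W^{1,6}$ multiply $H^1$, so their traces multiply $\tilde H^{1/2}$. For $f\in\tilde H^{1/2}$, put $v_1=-\Lambda(f/a_{rr})$ and extend it by zero to $Q$. Integration by parts gives
$$v=v_1+\mathcal L_a^{-1}\big(1_{Q^+}(\operatorname{div}(a\nabla v_1)-v_1),\,0\big).$$
Thus $v\in H^2(Q^\pm)$, $\nabla v\in L^6(Q)$ and $f=-a_{rr}[\![\partial_rv]\!]$. Also, $S(a)$ is smooth in $a$ with values in $\mathcal B(\tilde H^{1/2},H^{3/2})$. By interpolation it is smooth with values in $\mathcal B(L^2,H^1)$, and

$$\|\nabla v\|_{L^3(Q)}\le C\|f\|_{L^2}.\tag{3.2}$$

*Step 2: $S(a):L^2\to H^1$ is an isomorphism.* Let $f\in\tilde H^{1/2}$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Multiply $\operatorname{div}(a\nabla v)=v$ by $2\chi(r)\partial_rv$ and integrate over $Q^+$. There is no lateral boundary term, because $a\nabla v\cdot\mathbf n_\partial=0$ there and $\partial_r$ is tangential. We obtain

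$$\int_{r=0^+}\big(a_{rr}|\partial_rv|^2-a\nabla_yv\cdot\nabla_yv\big)=\int_{Q^+}\big(\partial_r(\chi a)\nabla v\cdot\nabla v-2\chi'(a\nabla v)_r\partial_rv-2\chi v\,\partial_rv\big).$$

The same identity holds on $Q^-$ up to sign. Since $\partial_ra\in L^6$, it follows that
$$\|f\|_{L^2}^2\le C\big(\|Sf\|_{H^1}^2+\|v\|_{H^1}^2+\|\nabla v\|_{L^2}\|\nabla v\|_{L^3}\big).$$
Now use $\|v\|_{H^1}^2\le C\|f\|_{L^2}\|Sf\|_{L^2}$, (3.2) and Young's inequality. This gives $\|f\|_{L^2}\le C\|S(a)f\|_{H^1}$. By density, the bound holds for all $f\in L^2$. It is uniform on the segment from $I$ to $a$.

Separation of variables gives $S(I)=(2\Lambda_0)^{-1}\coth(2\Lambda_0)$. Here $\Lambda_0=(1-\Delta_{\rm Neumann})^{1/2}$, which has domain $H^1(\Sigma)$. So $S(I)$ is an isomorphism, and the method of continuity applies.

*Step 3: localisation.* Let $\mathsf A^X$ be the coefficient of the form (3.1) in collar coordinates. Put $a=\chi_1\mathsf A^X+(1-\chi_1)I$, where $\chi_1\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $\operatorname{supp}\chi$. For $\zeta\in H^1(Q)$, testing (3.1) with $\chi\zeta$ gives

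$$\int_Q\big(a\nabla(\chi\eta)\cdot\nabla\zeta+\chi\eta\zeta\big)=\langle Ng,\zeta|_{r=0}\rangle+\int_Q\big(\eta\,a\nabla\chi\cdot\nabla\zeta-\zeta\,a\nabla\eta\cdot\nabla\chi+\chi\eta\zeta\big).$$

Since $\eta\,a\nabla\chi\in H^1(Q)$, the last integral represents data in $L^2(Q)\times H^{1/2}(\partial Q)$. By Lemma 3.1, $g=S(a)Ng+Kg$, where $K\in\mathcal B(H^{1/2},H^{3/2})$ depends smoothly on $\mathsf A$.

For $g\in H^1$, Step 2 and the injectivity of $S(a)$ on $\tilde H^{-1/2}$ give $Ng=S(a)^{-1}(g-Kg)$. This proves smoothness. It also shows that $N+1$ is a compact perturbation of the isomorphism $S(a)^{-1}$. Since $N+1$ is injective, it is an isomorphism. ∎

From now on, fix an admissible $h_0$ and put
$$\mathcal D=\{\kappa\in H^3(\Sigma):B'(h_0)\kappa=0\}.$$
By Gårding's inequality we can choose $c_0$ so that $q_0=\mathcal F''(h_0)+c_0(\cdot,\cdot)_{L^2}$ is coercive on $H^1$.

**Lemma 3.3.**

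1. *The map $(\mathcal E'(h_0)+c_0,B'(h_0)):H^3\to H^1\times H^{3/2}(\partial\Sigma)$ is an isomorphism. Consequently, if $\kappa,f\in H^1$ and $q_0(\kappa,\cdot)=(f,\cdot)_{L^2}$ on $H^1$, then $\kappa\in\mathcal D$.*
2. *Let $\tilde N=j_{h_0}^{-1}(N(\mathsf A)+1)j_{h_0}^{-1}$. Then $-\tilde N(\mathcal E'(h_0)+c_0)$, with domain $\mathcal D$, generates an analytic semigroup on $L^2(\Sigma)$.*

*Proof.* (1) The map is a compact perturbation of $\mathcal L_a$ with $a=\mathsf f_{pp}(\cdot,h_0,\nabla h_0)\in H^2$. It is injective by coercivity, hence an isomorphism. The consequence follows from uniqueness of weak solutions.

(2) By Proposition 3.2, $\tilde N$ is positive definite and self-adjoint in $L^2$, with domain $H^1$. Let $Y$ be the completion of $L^2$ in the norm $\|\tilde N^{-1/2}\cdot\|_{L^2}$. Then $[Y,H^1]_{1/3}=L^2$.

The form $q_0$ defines a positive self-adjoint operator $\mathcal A$ in $Y$ with $D(\mathcal A^{1/2})=H^1$. Hence $D(\mathcal A^{1/6})=L^2$, and the part of $-\mathcal A$ in $L^2$ generates an analytic semigroup. For $f\in L^2$, the equation $\mathcal A\kappa=f$ means $q_0(\kappa,\cdot)=(\tilde N^{-1}f,\cdot)_{L^2}$. By (1), the part of $\mathcal A$ in $L^2$ is therefore $\tilde N(\mathcal E'(h_0)+c_0)$ with domain $\mathcal D$. ∎

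## 4. Reduction to an evolution equation

Throughout this section, $h$ lies in a small $H^3$-ball around $h_0$.

### 4.1 Straightening the angle condition

**Lemma 4.1.** *There is a linear operator $R$, bounded $H^2(\Sigma)\to H^3(\Sigma)$ and $H^{-1}(\Sigma)\to L^2(\Sigma)$, such that $Rf=0$ and $\nabla Rf=f\,\mathbf n_\partial$ on $\partial\Sigma$ for $f\in H^2$. Here $H^{-1}=(H_0^1)'$.*

*Proof.* Using boundary normal coordinates and cut-offs, it suffices to work locally on $\{y_d>0\}$. For $\varphi\in C_c^\infty(B_{1/2})$, put
$$M_\varphi f(y)=\int\varphi(z)f(y+y_dz)\,dz .$$
This is an average of linear changes of variables that preserve the half-space, so it is bounded on $L^2$ and on $H^2$. Its boundary value is $f\int\varphi$.

Fix $\varphi$ with $\int\varphi=-1$ and let $Rf=y_dM_\varphi f$. Integration by parts in $z$ gives
$$R\,\partial_if=-M_{\partial_i\varphi}f,\qquad\partial_iRf=M_{\varphi_i}f,\qquad\varphi_i=\delta_{id}\big(\varphi-\operatorname{div}(z\varphi)\big)-\partial_i\varphi .$$
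The first identity gives the $H^{-1}$ bound. The second gives the $H^2$ bound and the boundary values, since $\int\varphi_i=-\delta_{id}$. ∎

Extend $\mathbf n_\partial$ and $\mathsf f_0$ smoothly to $\Sigma$. Then $B(h)$ is the trace of a function $\mathfrak b(h)\in H^2(\Sigma)$ that depends smoothly on $h$.

The derivative $\mathfrak b'(h)$ is a first-order operator with coefficients in $H^2\Subset W^{1,4}$. Functions in $W^{1,4}$ multiply $H^{-1}$. Thus $h\mapsto\mathfrak b'(h)$ is also smooth into $\mathcal B(L^2,H^{-1})$, and the derivative of this map is compact.

Choose $e\in H^2(\Sigma)$ equal to $(\mathsf f_{pp}(\cdot,h_0,\nabla h_0)\mathbf n_\partial\cdot\mathbf n_\partial)^{-1}$ on $\partial\Sigma$. Then $B'(h_0)R(ef)=f|_{\partial\Sigma}$. Define

$$\Xi(h)=h-h_0+R\big(e\,[\mathfrak b(h)-\mathfrak b(h_0)-\mathfrak b'(h_0)(h-h_0)]\big).$$

We have $\Xi(h_0)=0$, $\Xi'(h_0)=I$ and $B'(h_0)\Xi(h)=B(h)$. So $\Xi$ is a local diffeomorphism of $H^3$, and **$h$ is admissible if and only if $k=\Xi(h)$ lies in $\mathcal D$.**

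Both $\Xi'(h)$ and its inverse are smooth in $h$ with values in $\mathcal B(L^2)\cap\mathcal B(H^3)$, hence in $\mathcal B(H^1)$. By the mean value formula, a curve $h\in C(I;H^3)$ is in $C^1(I;L^2)$ if and only if $k$ is. In that case $\dot k=\Xi'(h)\dot h$.

### 4.2 Fixing the domain

Choose $\chi\in C_c^\infty(-1,1)$, equal to $1$ near $0$, with $\|\chi'\|_\infty\|h_0\|_\infty<1$. Let $\kappa\mapsto\tilde\kappa$ be an extension to $\hat\Sigma$ that is bounded in $H^s$ for $0\le s\le3$. Put
$$E\kappa(y,r)=\chi(r)\,(e^{r^2\Delta_{\hat\Sigma}}\tilde\kappa)(y),$$
and regard this as a function on $\Omega$ that vanishes off the collar. An eigenfunction expansion shows that $E:H^s(\Sigma)\to H^{s+1/2}(\Omega)$ is bounded. Hence

$$E:L^2\to L^3\ \text{ and }\ E:H^1\to W^{1,3}\ \text{ are bounded, and }E:H^3\to W^{2,6}\text{ is compact.}\tag{4.1}$$

Define
$$\Theta_h(X(y,r))=X\big(y,\ r+\chi(r)h_0(y)+E(h-h_0)(y,r)\big),$$
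and let $\Theta_h$ be the identity off the collar. This is a $C^1$ diffeomorphism of $\overline\Omega$ that maps $\Sigma$ to $\Gamma_h$ and preserves $S_0$. The map $h\mapsto\Theta_h\in W^{2,6}$ is smooth and has compact derivative. Put

$$J=\det D\Theta_h,\qquad\mathsf A_h=JD\Theta_h^{-1}D\Theta_h^{-\top},\qquad N_h=N(\mathsf A_h),$$
$$\hat w=J^{-1}D\Theta_hw,\qquad P_hw=\hat w\circ\Theta_h^{-1}.$$

The Piola transform $P_h$ is an automorphism of $V$. It preserves fluxes: $P_hw\cdot\nu\,dS=w\cdot\nu_\Sigma\,dy$. The maps $(h,w)\mapsto P_h^{\pm1}w$ are continuous into $V$.

Write $u=P_hw$. Then (2.1) and the boundary value of $\eta$ say precisely that $\hat\eta=\eta\circ\Theta_h$ is the minimiser in (3.1) with data $g(h)$, and that

$$\dot h=\mathcal V(h,w):=j_h^{-1}\big(w\cdot\nu_\Sigma+N_hg(h)\big).\tag{4.2}$$

By Proposition 3.2, $\mathcal V$ is smooth from $H^3\times V$ to $L^2(\Sigma)$.

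The trace $W^{1,3/2}(\Omega)\to L^2(\Sigma)$ is bounded, so $N_hg(h)$ defines an element of $(W^{1,3/2}/\mathbb R)'$. The operator defined by the right side of (3.1) is conjugate to the Neumann Laplacian through $\Theta_h$, and it depends smoothly on $h$. By (F1), $h\mapsto\hat\eta$ is smooth into $W^{1,3}(\Omega)$.

### 4.3 The momentum equation

Let $\rho_\Sigma=\rho^\pm$ on $\Omega_\Sigma^\pm$. For $w,\psi,\phi\in V$, put

$$\ell_h(w,\phi)=\int_\Omega\rho_hP_hw\cdot\phi=\int_\Omega\rho_\Sigma\,D\Theta_hw\cdot(\phi\circ\Theta_h),$$
$$m_h(w,\psi)=\ell_h(w,P_h\psi)=\int_\Omega\rho_\Sigma J^{-1}D\Theta_hw\cdot D\Theta_h\psi .$$

The derivative of $\Theta_h$ in the direction $\kappa$ is $\Theta'=(\xi\circ\Theta_h)E\kappa$. The field $b=JD\Theta_h^{-1}\Theta'$ is parallel to $\xi$, hence tangent to $\partial\Omega$, and $b\cdot\nu_\Sigma=j_h\kappa$ on $\Sigma$. By Piola's identity, the derivative of $J$ is $\operatorname{div}b$. For $v\in H^1(\Omega)^n$, define

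$$\mathfrak c_h(\kappa;w,v)=\int_\Omega\rho_\Sigma\big(\hat w\cdot(b\cdot\nabla)v-\Theta'\cdot(w\cdot\nabla)v\big)-[\![\rho]\!]\int_\Sigma(w\cdot\nu_\Sigma)\,\Theta'\cdot v .$$

Use (4.1), the embedding $H^1\subset L^6$, and the trace $H^1\to L^4(\Sigma)$. They show that $\mathfrak c_h$ is a bounded trilinear form on $L^2(\Sigma)\times V\times H^1$ that depends smoothly on $h$.

Differentiate $\ell_h$ and $m_h$ in a direction $\kappa\in H^3$, and integrate by parts in each phase. No term arises on $\partial\Omega$, since $w$, $\psi$ and $b$ are tangential. The result is

$$
\begin{aligned}
\ell_h'[\kappa](w,\phi)&=\mathfrak c_h(\kappa;w,\phi\circ\Theta_h),\\
m_h'[\kappa](w,\psi)&=\mathfrak c_h(\kappa;w,\hat\psi)+\mathfrak c_h(\kappa;\psi,\hat w)+[\![\rho]\!]\int_\Sigma j_h\kappa\,\hat w\cdot\hat\psi .
\end{aligned}\tag{4.3}
$$

Both expressions extend to $\kappa\in L^2(\Sigma)$ and are jointly continuous in all their arguments.

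Now let $h\in C(I;H^3)\cap C^1(I;L^2)$ and $w\in C(I;V)$. Fix a time $s$ and $\psi\in V$, and put $\phi=P_{h(s)}\psi$. The function
$$m_{h(t)}(w(t),\psi)-\ell_{h(t)}(w(t),\phi)=(m_{h(t)}-m_{h(s)})(w(t),\psi)-(\ell_{h(t)}-\ell_{h(s)})(w(t),\phi)$$
vanishes at $t=s$. Integrate (4.3) along the segment from $h(s)$ to $h(t)$. This shows that the function is differentiable at $t=s$, with derivative
$$\mathfrak c_h(\dot h;\psi,\hat w)+[\![\rho]\!]\int_\Gamma V_\Gamma\,u\cdot\phi .$$

Given (4.2), equation (2.2) is therefore equivalent to $\frac d{dt}m_h(w,\psi)=\langle F_2,\psi\rangle$ for all $\psi\in V$, where

$$
\begin{aligned}
\langle F_2,\psi\rangle={}&\mathfrak c_h(\mathcal V(h,w);\psi,\hat w)-\int_\Omega\big((\rho_\Sigma w+\beta\mathsf A_h\nabla\hat\eta)\cdot\nabla\big)\hat w\cdot\hat\psi\\
&-\mathfrak a_h(P_hw,P_h\psi)+\int_\Sigma g(h)\,\psi\cdot\nu_\Sigma .
\end{aligned}\tag{4.4}
$$

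This is a smooth function of $(h,w)\in H^3\times V$ with values in $V'$.

### 4.4 The abstract system

Let $H$ be the $L^2$-closure of $V$ with inner product $m_{h_0}$, so that $V\Subset H\subset V'$. Put
$$Z_1=\mathcal D\times V,\qquad Z_0=L^2(\Sigma)\times V',\qquad Z_{1/2}=[Z_0,Z_1]_{1/2}=[L^2,\mathcal D]_{1/2}\times H .$$
Note that $Z_{1/2}\subset H^1(\Sigma)\times H$. With $h=\Xi^{-1}(k)$, let $M(k)\in\mathcal B(H)$ represent $m_h$, and let $F_1=\Xi'(h)\mathcal V(h,w)$.

We have shown that solutions with $h$ near $h_0$ correspond exactly to curves $(k,w)\in C(I;Z_1)$ satisfying

$$\frac d{dt}\big(k,M(k)w\big)=F(k,w):=(F_1,F_2)\quad\text{in }Z_0.\tag{4.5}$$

Weak and strong differentiability agree here, because the right side is continuous in $Z_0$. The map $F$ is smooth from an open subset of $Z_1$ to $Z_0$. Let $w_0=P_{h_0}^{-1}u_0$.

**Lemma 4.2.**

1. *$M$ is smooth into $\mathcal B(H)$, and $M(0)=I$. Its derivative $M'$ is smooth into $\mathcal B(L^2,\mathcal B(V,V'))$ and into $\mathcal B(H^1,\mathcal B(V,H))$. For each $\kappa\in L^2$, the operator $M'(k)\kappa:V\to V'$ is compact.*
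2. *At $(0,w_0)$, the operator $\partial_kF_1$, with domain $\mathcal D$, generates an analytic semigroup on $L^2$. The operator $\partial_wF_1$ is compact. The operator $-\partial_wF_2$ is a compact perturbation of a symmetric coercive operator $V\to V'$.*

*Proof.* (1) The claim for $L^2$ follows from (4.3). Differentiating $m_h$ without integrating by parts gives
$$|m_h'[\kappa](w,\psi)|\le C\|E\kappa\|_{W^{1,3}}\|w\|_{L^6}\|\psi\|_{L^2},$$
and the same bound holds for all $h$-derivatives. This gives the claim for $H^1$. It also gives compactness for $\kappa\in H^1$, and compactness for $\kappa\in L^2$ follows by density.

(2) We claim that $\partial_kF_1=-\tilde N(\mathcal E'(h_0)+c_0)$ modulo compact operators $\mathcal D\to L^2$. The terms in which $\Xi'(h)$ or $N_h$ is differentiated are compact by §4.1 and §4.2. The terms in which $j_h$ is differentiated factor through $H^3\Subset C^1$. The terms produced by the shifts $1$ and $c_0$ are bounded on $H^2$. This proves the claim, and Lemma 3.3 gives generation.

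The operator $\partial_wF_1:\omega\mapsto j_{h_0}^{-1}\omega\cdot\nu_\Sigma$ is compact by the trace theorem.

In $\partial_wF_2$, the $\mathfrak a_h$ term is the coercive part. The other terms are compact:

* $\mathfrak c_h(\partial_w\mathcal V\,\omega;\psi,\hat w_0)$ is compact because $\partial_w\mathcal V$ is.
* $\int\rho_\Sigma(\omega\cdot\nabla)\hat w_0\cdot\hat\psi$ factors through $V\Subset L^3$.
* It remains to treat $\mathfrak c_h(\kappa;\psi,\hat\omega)$ with fixed $\kappa\in L^2(\Sigma)$, and $\int(v\cdot\nabla)\hat\omega\cdot\hat\psi$ with fixed $v\in L^3$. For smooth $\kappa$ and $v$, they are bounded by $C\|\omega\|_V(\|\psi\|_{L^2(\Omega)}+\|\psi\|_{L^2(\Sigma)})$ and so are compact. The general case follows by approximation in operator norm. ∎

## 5. Proof of Theorem A

Put $z=(k,w-w_0)$ and
$$G(z)=\big(0,(M(k)-I)(w-w_0)\big),\qquad\tilde F(z)=\big(F_1,\ F_2-(M'(k)F_1)w_0\big).$$
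Then (4.5) with $z(0)=x$ reads

$$z(t)+G(z(t))-G(x)=x+\int_0^t\tilde F(z(s))\,ds.\tag{5.1}$$

By Lemma 4.2, $G'$ is smooth from a neighbourhood of $0$ in $Z_1$ into $\mathcal B(Z_{1/2})$, and $G'(0)=0$.

The operator $A=\tilde F'(0)\in\mathcal B(Z_1,Z_0)$ is a compact perturbation of a lower triangular operator whose diagonal entries generate analytic semigroups. Solving the triangular resolvent equation row by row gives the sectorial estimate. So $A$ generates an analytic semigroup on $Z_0$ with domain $Z_1$.

The operator $M(k)$ need not preserve $V$, so we cannot divide by it. Instead we treat $G$ as a second forcing term.

### 5.1 A linear estimate

For $T\le1$, define
$$[v]_{a,Z}=\sup_{0\le s<t\le T}\frac{t^{1/4}\|v(t)-v(s)\|_Z}{(t-s)^a},$$
$$|z|_T=[z]_{1/4,Z_1}+[z]_{3/4,Z_{1/2}},\qquad\|z\|_T=\|z(0)\|_{Z_1}+|z|_T .$$
The functions with $\|z\|_T<\infty$ form a Banach space, and $\sup_t\|z(t)\|_{Z_1}\le\|z\|_T$.

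For $y\in Z_0$, let $\delta_T(y)=|\int_0^{\,\cdot}e^{\tau A}y\,d\tau|_T$. The integral $\int_s^te^{\tau A}y\,d\tau$ has norm at most $C\|y\|\min(1,\log(t/s))$ in $Z_1$, and at most $C\|y\|(\sqrt t-\sqrt s)$ in $Z_{1/2}$. Hence $\delta_T(y)\le C\|y\|_{Z_0}$. For $y\in Z_1$ we also have $\delta_T(y)\le CT^{1/2}\|y\|_{Z_1}$. By density, $\delta_T(y)\to0$ as $T\to0$ for every $y\in Z_0$.

**Lemma 5.1.** *Let $x\in Z_1$, and let $f:[0,T]\to Z_0$ and $\varphi:[0,T]\to Z_{1/2}$ have finite seminorms as below. Then*
$$z(t)+\varphi(t)-\varphi(0)=x+\int_0^t(Az+f)\,ds$$
*has a unique solution with $\|z\|_T<\infty$. With $C$ independent of $T\le1$,*
$$|z|_T\le\delta_T(Ax+f(0))+C\big([f]_{1/4,Z_0}+[\varphi]_{3/4,Z_{1/2}}\big).$$

*Proof.* Uniqueness is that of mild solutions. The solution is
$$z=x+\int_0^te^{sA}(Ax+f(0))\,ds+e^{\cdot A}*(f-f(0))-\frac d{dt}\,e^{\cdot A}*(\varphi-\varphi(0)).$$
The derivative exists because $\varphi$ is $\frac12$-Hölder continuous. Each of the last two terms has the form
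$$v(t)=K(t)\psi(t)+\int_0^tK'(t-s)(\psi(s)-\psi(t))\,ds,$$
where $\psi(0)=0$, $[\psi]_a<\infty$, and $\|K^{(i)}(t)\|\le Ct^{\alpha-i}$ for $i=0,1,2$. There are four cases:

| $K(t)$ | mapping | $a$ | $\alpha$ |
|---|---|---|---|
| $\int_0^te^{sA}ds$ | $Z_0\to Z_1$ | $1/4$ | $0$ |
| $\int_0^te^{sA}ds$ | $Z_0\to Z_{1/2}$ | $1/4$ | $1/2$ |
| $e^{tA}$ | $Z_{1/2}\to Z_1$ | $3/4$ | $-1/2$ |
| $e^{tA}$ | $Z_{1/2}\to Z_{1/2}$ | $3/4$ | $0$ |

It suffices to show $[v]_{a+\alpha}\le C$ when $[\psi]_a\le1$. Directly, $\|v(t)\|\le Ct^{a+\alpha-1/4}$. This handles increments with $\tau=t-t'\ge t/2$. For $\tau<t/2$, write

$$
\begin{aligned}
v(t)-v(t')={}&\int_{t'}^tK'(t-s)(\psi(s)-\psi(t))\,ds+\int_0^{t'}\big(K'(t-s)-K'(t'-s)\big)(\psi(s)-\psi(t'))\,ds\\
&+K(\tau)(\psi(t)-\psi(t'))+(K(t)-K(t'))\psi(t').
\end{aligned}
$$

The second term is at most $Ct^{-1/4}\int_0^\infty\min(s^{\alpha-1},\tau s^{\alpha-2})s^a\,ds$. The fourth is at most $C\tau t^{a+\alpha-5/4}$. Since $0<a+\alpha<1$, all four terms are at most $Ct^{-1/4}\tau^{a+\alpha}$. ∎

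### 5.2 Existence

Let $\mathcal R(z)=\tilde F(z)-\tilde F(0)-Az$. Write the increments of $\mathcal R(z)$ and $G(z)$ by the mean value formula. For $\|z\|_T,\|\bar z\|_T\le\varepsilon$ with $\varepsilon$ small, this gives

$$
\begin{aligned}
[\mathcal R(z)]_{1/4,Z_0}+[G(z)]_{3/4,Z_{1/2}}&\le C\varepsilon|z|_T,\\
[\mathcal R(z)-\mathcal R(\bar z)]_{1/4,Z_0}+[G(z)-G(\bar z)]_{3/4,Z_{1/2}}&\le C\varepsilon\|z-\bar z\|_T .
\end{aligned}\tag{5.2}
$$

Fix $\varepsilon$ small, and suppose that

$$\|x\|_{Z_1}+\delta_T(\tilde F(x))\le\varepsilon/2.\tag{5.3}$$

There is one $T>0$ for which this holds for all small $x$. Map $z$ to the solution in Lemma 5.1 with $f=\tilde F(0)+\mathcal R(z)$ and $\varphi=G(z)$. By (5.2), this is a $\frac12$-contraction of $\{z:z(0)=x,\ \|z\|_T\le\varepsilon\}$ into itself. Its fixed point solves (5.1).

On shorter intervals the fixed point satisfies $|z|_{T'}\le2\delta_{T'}(\tilde F(x))$, which tends to $0$ with $T'$. So $z\in C([0,T];Z_1)$. Lemma 5.1 applied to the difference of two fixed points gives

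$$\|z-\bar z\|_T\le C\|x-\bar x\|_{Z_1}.\tag{5.4}$$

For $\lambda\in[\frac12,1]$, the function $z_\lambda(t)=z(\lambda t)$ satisfies $\|z_\lambda\|_T\le\|z\|_T$. It solves (5.1) with the additional forcing $(\lambda-1)\tilde F(z_\lambda)$. Lemma 5.1 and (5.2) give $\|z_\lambda-z\|_T\le C(1-\lambda)$. Hence $z$ is locally Lipschitz on $(0,T]$, and

$$\|\dot z(t)\|_{Z_1}\le C/t\quad\text{for a.e. }t.\tag{5.5}$$

### 5.3 Uniqueness

Let $(\bar k,\bar w)$ be the solution just constructed with $x=0$. Let $(k,w)\in C([0,T];Z_1)$ be any solution of (4.5) with the same data. Put $\kappa=k-\bar k$ and $\omega=w-\bar w$.

Given $\varepsilon>0$, take $T$ so small that $F'$ is within $\varepsilon$ of $F'(0,w_0)$ on a ball containing both solutions. Require also that $M'(k)\dot k$ is within $\varepsilon$ of its initial value in $\mathcal B(V,V')$. Below, $C$ is independent of small $\varepsilon$ and of $T$.

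The first equation, Ehrling's lemma for $\partial_wF_1$, and (F2) give

$$\|\dot\kappa\|_{L^2L^2}+\|\kappa\|_{L^2H^3}\le C\varepsilon\|\omega\|_{L^2V}+C_\varepsilon\|\omega\|_{L^2H}.\tag{5.6}$$

The second equation gives $\frac d{dt}(M(k)\omega)=F_2(k,w)-F_2(\bar k,\bar w)-\varrho$, where $\varrho=\frac d{dt}\big((M(k)-M(\bar k))\bar w\big)$. By Lemma 4.2 and (5.5),
$$\|\varrho\|_{V'}\le C\big(\|\dot\kappa\|_{L^2}+\|\kappa\|_{H^3}+t^{-1}\|\kappa\|_{L^2}\big).$$
So $\varrho$ is bounded. By Hardy's inequality, $\|\varrho\|_{L^2V'}$ is controlled by the left side of (5.6).

Write $M_t=M(k(t))$. Symmetry of $M_t$ gives

$$\langle M_t\omega_t,\omega_t\rangle-\langle M_s\omega_s,\omega_s\rangle=\langle M_t\omega_t-M_s\omega_s,\omega_t+\omega_s\rangle-\langle(M_t-M_s)\omega_t,\omega_s\rangle.\tag{5.7}$$

Thus $\langle M\omega,\omega\rangle$ is Lipschitz, with derivative $2\langle\frac d{dt}(M\omega),\omega\rangle-\langle\dot M\omega,\omega\rangle$. Lemma 4.2 and Ehrling's lemma now give
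$$\frac d{dt}\langle M\omega,\omega\rangle+c\|\omega\|_V^2\le C\big(\|\omega\|_H^2+\|\kappa\|_{H^3}^2+\|\varrho\|_{V'}^2\big).$$
Integrating and using (5.6), we obtain
$$\sup_t\|\omega\|_H^2+\|\omega\|_{L^2V}^2\le C\varepsilon^2\|\omega\|_{L^2V}^2+C_\varepsilon T\sup_t\|\omega\|_H^2 .$$
Choose $\varepsilon$ small and then $T$ small. Then $\omega=0$, and $\kappa=0$ by (5.6).

The construction can be centred at any admissible state. So solutions are unique on any interval, and a maximal solution exists. Assertion 1 follows from (5.4).

For assertion 2 at a time $t_0>0$, centre the construction at the state at $t_0$ and start it slightly before $t_0$. By (5.5), $(h,w)$ is Lipschitz near $t_0$ with values in $H^3\times V$. Hence $u=\hat w\circ\Theta_h^{-1}$ is Lipschitz there with values in $L^2$.

### 5.4 Volume and energy

Taking $\zeta=1$ in (2.1) gives conservation of volume.

On admissible functions $B=0$, so the derivative of $\mathcal F\circ\Xi^{-1}|_{\mathcal D}$ extends continuously to $L^2$. Therefore
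$$\frac d{dt}\mathcal F(h)=\int_\Sigma\mathcal E(h)\dot h=-\int_\Gamma\eta V_\Gamma=-\int_\Omega|\nabla\eta|^2-\int_\Gamma\eta\,u\cdot\nu .$$

Next apply (5.7) to $w$, and use (4.3) and (4.4). The $\mathfrak c_h$ terms cancel. Since $\nabla\eta\in L^3$, we may take $\zeta=|u|^2\in W^{1,3/2}$ in (2.1). We obtain
$$\frac d{dt}\frac12\int_\Omega\rho|u|^2=-\mathfrak a_h(u,u)+\int_\Gamma\eta\,u\cdot\nu-\frac{\beta+[\![\rho]\!]}2\int_\Gamma(V_\Gamma-u\cdot\nu)|u|^2 .$$
Adding the two identities proves assertion 3. ∎

## 6. Proofs of Theorem B and Corollary C

Centre the construction at $(h_*,0)$. Then $\tilde F(0)=0$, so (5.3) holds with $T=1$ for all small $x$. Let $\Phi(x)=z(1)$. Apply Lemma 5.1 to $z-\bar z-e^{tA}(x-\bar x)$, and use (5.2) and (5.4). In the norm of $Z_1$ this gives

$$\|\Phi(x)-\Phi(\bar x)-e^A(x-\bar x)\|\le C(\|x\|+\|\bar x\|)\|x-\bar x\|.\tag{6.1}$$

Write $j=j_{h_*}$, $N=N_{h_*}$, $\nu=\nu_\Sigma$, $g_\kappa=g'(h_*)\kappa$ and $\mathfrak a(\omega,\psi)=\mathfrak a_{h_*}(P_{h_*}\omega,P_{h_*}\psi)$. Differentiating $g(h)-\eta_*=-(\mathcal E(h)+\eta_*j_h)/j_h$ gives

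$$q(\kappa,\zeta)=-\int_\Sigma j\,g_\kappa\zeta\qquad(\kappa\in\mathcal D,\ \zeta\in H^1).\tag{6.2}$$

By Lemma 3.3(1), it follows that $\mathcal N=\{\kappa\in\mathcal D:g_\kappa\text{ is constant}\}$.

We have $N_h1=0$ for every $h$, and $\int_\Sigma\psi\cdot\nu=0$ for $\psi\in V$. Linearising (4.2) and (4.4) therefore gives

$$A(\kappa,\omega)=\Big(j^{-1}(\omega\cdot\nu+Ng_\kappa),\ \ \psi\mapsto-\mathfrak a(\omega,\psi)+\int_\Sigma g_\kappa\,\psi\cdot\nu\Big).\tag{6.3}$$

The first component always has zero integral against $j$. The resolvent of $A$ is compact.

### 6.1 Case (a) is a special case of (b)

Consider the map
$$(h,c)\mapsto(\mathcal E(h)+cj_h,\ B(h),\ \operatorname{Vol}(h))$$
from $H^3\times\mathbb R$ to $H^1\times H^{3/2}(\partial\Sigma)\times\mathbb R$. By Lemma 3.3, its derivative at $(h_*,\eta_*)$ is Fredholm of index zero. An element $(\kappa,c)$ of the kernel has $\kappa\in\mathcal T$ and $q(\kappa,\kappa)=0$, so it vanishes.

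By the inverse function theorem, the equilibria near $h_*$ form a smooth curve parametrised by volume. Its tangent lies in $\mathcal N\setminus\mathcal T$. Since $\mathcal N\cap\mathcal T=\{0\}$, we have $\dim\mathcal N=1$. So (b) holds. Conservation of volume then identifies the limit in case (a).

### 6.2 Stability in case (b)

Suppose $A(\kappa,\omega)=\lambda(\kappa,\omega)$ in the complexified spaces, with all forms extended sesquilinearly. Testing the second equation with $\omega$ and using (6.2) gives
$$\lambda\|\omega\|_H^2+\bar\lambda\,q(\kappa,\kappa)+\mathfrak a(\omega,\omega)+(Ng_\kappa,g_\kappa)=0 .$$
If $\lambda\ne0$, then $\kappa\in\mathcal T$, so $q(\kappa,\kappa)\ge0$. Thus $\operatorname{Re}\lambda\ge0$ forces $\omega=0$ and $g_\kappa$ constant, and then $\lambda\kappa=0$. Hence all nonzero eigenvalues have negative real part, and $\ker A=\mathcal N\times\{0\}$.

Next suppose $A(\kappa,\omega)=(\kappa_1,0)$ with $\kappa_1\in\mathcal N$. Then $\kappa_1\in\mathcal N\cap\mathcal T$. So $q(\cdot,\kappa_1)$ vanishes on $\mathcal T+\mathcal N=H^1$. Testing as before gives
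$$\mathfrak a(\omega,\omega)+(Ng_\kappa,g_\kappa)=-q(\kappa,\kappa_1)=0,$$
and hence $\kappa_1=0$. So the eigenvalue $0$ is semisimple.

It follows that $Z_1=\ker A\oplus Z^s$. The operator $e^A$ is the identity on $\ker A$, and in an equivalent norm it has norm $\vartheta<1$ on $Z^s$.

The manifold of equilibria gives a manifold of fixed points of $\Phi$. Its tangent space at $0$ lies in $\ker A$ and has the same dimension. So it is locally a $C^1$ graph $\{e(p):p\in\ker A\}$ with $e(p)-p\in Z^s$.

Write the iterates as $\Phi^i(x)=e(p_i)+y_i$ with $y_i\in Z^s$. While they stay in a ball of radius $\varepsilon$, (6.1) with $\bar x=e(p_i)$ gives
$$\|p_{i+1}-p_i\|\le C\varepsilon\|y_i\|,\qquad\|y_{i+1}\|\le(\vartheta+C\varepsilon)\|y_i\|.$$
Fix $\varepsilon$ with $\vartheta+C\varepsilon<1$. For small $x$, induction shows that all iterates have norm at most $C\|x\|<\varepsilon$. They converge geometrically to a point $e(p_\infty)$ of norm at most $C\|x\|$. Between integer times, apply (5.4) to compare with the constant solution $e(p_\infty)$. This proves the stability assertion.

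### 6.3 Instability

By (6.1) and (F3), it suffices to find a positive eigenvalue of $A$.

For $\lambda\ge0$ and $g\in H^{1/2}(\Sigma)/\mathbb R$, let $\omega_\lambda(g)\in V$ solve
$$\lambda(\omega,\psi)_H+\mathfrak a(\omega,\psi)=\int_\Sigma g\,\psi\cdot\nu\qquad(\psi\in V).$$
Put $T_\lambda g=Ng+\omega_\lambda(g)\cdot\nu$. These operators are symmetric and continuous in $\lambda$, and $N\le T_\lambda\le T_0$. In particular they are coercive on $H^{1/2}/\mathbb R$. Define
$$\mathfrak m(\lambda)=\min\big\{q(\kappa,\kappa)+\lambda\langle j\kappa,T_\lambda^{-1}(j\kappa)\rangle:\ \kappa\in\mathcal T,\ \|\kappa\|_{L^2}=1\big\}.$$
The minimum is attained by Gårding's inequality and compactness. The function $\mathfrak m$ is continuous, and $\mathfrak m(0)<0$ by assumption.

Ehrling's lemma gives $\|\kappa\|_{L^2}^2\le\varepsilon\|\kappa\|_{H^1}^2+C_\varepsilon\langle j\kappa,T_0^{-1}(j\kappa)\rangle$ on $\mathcal T$. Together with $T_\lambda^{-1}\ge T_0^{-1}$ and Gårding's inequality, this shows that $\mathfrak m(\lambda)>0$ for large $\lambda$. So $\mathfrak m(\lambda)=0$ for some $\lambda>0$.

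Let $\kappa$ be a minimiser for this $\lambda$, and put $g=\lambda T_\lambda^{-1}(j\kappa)$. Then $q(\kappa,\zeta)=-\int jg\zeta$ for all $\zeta\in\mathcal T$. Choose the additive constant in $g$ so that this holds for all $\zeta\in H^1$.

Since $Ng=\lambda j\kappa-\omega_\lambda(g)\cdot\nu\in L^2$, and $N+1$ is injective on $H^{1/2}$, Proposition 3.2 gives $g\in H^1$. Lemma 3.3(1) and (6.2) then give $\kappa\in\mathcal D$ and $g=g_\kappa$. By (6.3), $(\kappa,\omega_\lambda(g))$ is an eigenvector of $A$ with eigenvalue $\lambda>0$. This completes the proof of Theorem B. ∎

### 6.4 Proof of Corollary C

Use a vertical affine collar, and measure $h$ by physical height. The volume and the wetting energy are affine in $h$. With $W=(1+|\nabla h_*|^2)^{1/2}$,

$$q(\kappa,\kappa)=\sigma\int_\Sigma\Big(\frac{|\nabla\kappa|^2}W-\frac{(\nabla h_*\cdot\nabla\kappa)^2}{W^3}\Big)-[\![\rho]\!]\mathsf g\int_\Sigma\kappa^2\ \ge\ \sigma\int_\Sigma\frac{|\nabla\kappa|^2}{W^3}-[\![\rho]\!]\mathsf g\int_\Sigma\kappa^2 .$$

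If $[\![\rho]\!]\mathsf g\le0$, this is positive for every nonzero $\kappa$ of mean zero, so Theorem B(a) applies. If $\mathsf g=0$, the vertical translates of $h_*$ are equilibria, which identifies $h_\infty$.

For a flat horizontal interface, $W=1$ and the inequality is an equality. Part 2 then follows from Theorem B and the variational characterisation of $\lambda_1$. ∎
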